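\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathcal R}
\newcommand{\kab}{\mathcal K_{ab}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathfrak G_{\mathrm{vN}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nor}[1]{\lVert #1\rVert}

\title{Games and metric rigidity of $\rm II_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use parallel repetition of games to prove that every inner asymptotically abelian II$_1$ factor is Ulam stable in the trace norm. It follows that a separable factor of this kind is determined among all II$_1$ factors, up to passing to the opposite algebra, by the metric space of its unitaries, even if distances are known only up to an absolute additive constant. This confirms a speculation of Goldbring and Sinclair for a class which contains the generic II$_1$ factor and every model of the theory of the hyperfinite one.
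\end{abstract}

\maketitle

\section*{Introduction}

How much of a II$_1$ factor $M$ is remembered by the $2$-norm distances between its unitaries? Goldbring and Sinclair \cite{GS} answered this question when the distances are known approximately and finitely many at a time. Their answer uses a game $\G(n,\e)$, played with two II$_1$ factors $M$ and $N$. In each of $n$ rounds, Player I picks a unitary in one factor and Player II replies with a unitary in the other. This produces $u_1,\dots,u_n\in U(M)$ and $v_1,\dots,v_n\in U(N)$, and Player II wins if $|\ip{u_i}{u_j}-\ip{v_i}{v_j}|<\e$ for all $i,j$. By \cite[\S3]{GS}, Player II has winning strategies for all $n$ and all $\e>0$ exactly when $M$ is elementarily equivalent to $N$ or to $N^{op}$.

The same paper raises the global version of the question. It calls $M$ and $N$ \emph{approximately Lipschitz isometric} if, for every $\e>0$, there is a $(1+\e)$-bi-Lipschitz bijection $U(M)\to U(N)$ commuting with multiplication by $i$. Its authors speculate that this forces $M\cong N$ or $M\cong N^{op}$, and they ask in particular whether it preserves hyperfiniteness.

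Behind this lies a problem of Ulam stability. An almost isometry of unitary groups yields a map of unit balls which is almost linear and almost multiplicative in the $2$-norm, and one would like to correct it to a homomorphism. The usual corrections average over an amenable group \cite{GH,DOT}. Alekseev and Thom \cite{AT} recently proved Ulam stability for the hyperfinite factor $\R$, and deduced that $\R$ is isolated with respect to approximate $*$-isomorphisms. We know of no earlier result of this kind for a nonamenable factor. The recent solution of the Kadison--Kastler problem \cite{KK} concerns algebras which act on one Hilbert space and are close in operator norm, and neither assumption is available here.

We replace amenability by the following condition, an inner form of a notion of Sakai \cite{Sakai}. A II$_1$ factor $M$ is \emph{inner asymptotically abelian} if for every finite $F\subset M$ and $\e>0$ there is $u\in U(M)$ with
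\[
\nor{[uxu^*,y]}_2<\e\qquad(x,y\in F).
\]
We write $\kab$ for the class of such factors. It contains every factor elementarily equivalent to $\R$, every existentially closed II$_1$ factor, and the group factors of $\mathrm{SL}_\infty(\mathbb Z)$ and of the commutator subgroup of Thompson's group $F$. Every separable II$_1$ factor embeds into a separable member of $\kab$.

A map between metric spaces is an \emph{$\e$-isometry} if it changes distances by at most $\e$ and has $\e$-dense range. It need not be continuous or bijective. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $\e_0>0$ such that the following hold for every $M\in\kab$ and every II$_1$ factor $N$.
\begin{enumerate}
\item If $M$ is separable and there is an $\e_0$-isometry $U(M)\to U(N)$, then $M\cong N$ or $M\cong N^{op}$.
\item If Player II has a winning strategy in $\G(n,\e_0)$ for every $n$, then $M\equiv N$ or $M\equiv N^{op}$.
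\end{enumerate}
\end{thm}

Part (1) proves the speculation of \cite{GS} whenever one of the two factors is a separable member of $\kab$. It needs only one value of $\e$, allows additive errors, and ignores multiplication by $i$. Part (2) shows that, on $\kab$, a single tolerance suffices in the criterion of \cite{GS}. We do not settle the speculation for arbitrary II$_1$ factors, and part (1) is false without some hypothesis on $M$ (Proposition \ref{sharp}).

Both parts come from a stability theorem. A \emph{$\delta$-homomorphism} from $M$ to $N$ is a map $\varphi:(M)_1\to(N)_1$ between operator norm unit balls such that
\[
\varphi(1)-1,\quad \varphi(x^*)-\varphi(x)^*,\quad \varphi(xy)-\varphi(x)\varphi(y),\quad \varphi(\lambda x+\mu y)-\lambda\varphi(x)-\mu\varphi(y)
\]
have $2$-norm at most $\delta$ whenever $x,y\in(M)_1$ and $|\lambda|+|\mu|\le1$. We identify $N$ with the corner of $\widetilde N=N\mathbin{\overline\otimes}B(H)$ cut by $e=1\otimes e_{11}$, and normalize the trace of $\widetilde N$ by $\Tr(e)=1$.

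\begin{thm}\label{ulam}
There is an absolute constant $C$ with the following property. Let $M\in\kab$, let $N$ be a tracial von Neumann algebra, and let $\varphi$ be a $\delta$-homomorphism from $M$ to $N$, where $\delta>0$. Then, for some Hilbert space $H$, there are a projection $f\in\widetilde N$ and a normal unital $*$-homomorphism $\theta:M\to f\widetilde Nf$ such that
\[
\nor{f-e}_{\Tr}\le C\delta^{1/4},\qquad \sup_{x\in(M)_1}\nor{\theta(x)-\varphi(x)}_{\Tr}\le C\delta^{1/4}.
\]
\end{thm}

The proof uses a second game. One player is shown a finite partition of unity in $M$ and must choose one of its atoms. The other is shown a projection in the span of that partition and must say whether it contains the chosen atom. A perfect operator-valued strategy is an additive map on the projections of $M$, and by the Mackey--Gleason theorem such a map is a Jordan homomorphism. A $\delta$-homomorphism provides a good strategy, with an error that does not depend on the size of the partition. Applied to $r$ commuting conjugates of $M$, it provides an equally good strategy for $r$ simultaneous copies of the game. From this we extract a strategy for one copy whose error tends to $0$ as $r\to\infty$.

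The extraction adapts the analytic approach to parallel repetition of Dinur and Steurer \cite{DS} and of Dinur, Steurer and Vidick \cite{DSV}. Commuting conjugates were used by Monod \cite{Monod} to prove vanishing of bounded cohomology, and by Fournier-Facio and Rangarajan \cite{FR} to prove Ulam stability of groups with respect to submultiplicative matrix norms.

Throughout, $\tau$ denotes the tracial state of a tracial von Neumann algebra, and ``separable'' refers to the predual. For a trace $\Tr$ which need not be normalized, we put $\nor{x}_{\Tr}=\Tr(x^*x)^{1/2}$. All constants implicit in $O(\cdot)$ are absolute. A symmetry is a self-adjoint unitary.

\section{The class $\kab$}

We first record the three properties of $\kab$ that will be needed.

\begin{prop}\label{basic}
\
\begin{enumerate}
\item The class $\kab$ is elementary.
\item If $M\in\kab$ is separable, then $M^t\cong M$ for all $t>0$.
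\item If $M\in\kab$, then some ultrapower $M^\uu$ contains unitaries $w_1,w_2,\dots$ such that the algebras $w_jMw_j^*$ commute pairwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The unitary group is a definable set, and $\kab$ is axiomatized among II$_1$ factors by the conditions
\[
\sup_{x_1,\dots,x_n\in(M)_1}\ \inf_{u\in U(M)}\ \max_{i,j}\nor{[ux_iu^*,x_j]}_2=0.
\]

(2) There are unitaries $u_n$ such that $(u_nxu_n^*)_n$ is a central sequence for every $x\in M$. Two noncommuting elements give two central sequences which do not asymptotically commute. Hence $M\cong M\mathbin{\overline\otimes}\R$ by \cite{McDuff}, and the claim follows.

(3) Given a finite $F\subset M$ and unitaries $w_1,\dots,w_{j-1}$, apply the definition to $F\cup\bigcup_{i<j}w_iFw_i^*$ to obtain $w_j$. Thus, for each $n$, the set $F$ has $n$ conjugates which commute pairwise up to $1/n$. Take for $\uu$ an ultrafilter on the directed set of pairs $(F,n)$ which contains all final segments.
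\end{proof}

\begin{prop}\label{examples}
The following factors belong to $\kab$:
\begin{enumerate}
\item $L(G)$, where $G$ is an ICC group in which every finitely generated subgroup commutes with one of its conjugates;
\item every factor elementarily equivalent to $\R$;
\item $P^{\overline\otimes\mathbb N}\rtimes S_\infty$, where $P$ is any II$_1$ factor and $S_\infty$ is the group of finitary permutations;
\item every existentially closed II$_1$ factor.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to check the definition on a weakly dense $*$-subalgebra. This gives (1). Since $\R=L(S_\infty)$, part (2) follows from (1) and Proposition \ref{basic}. In (3), the subalgebra $P^{\overline\otimes n}\rtimes S_n$ commutes with its conjugate under a permutation exchanging $\{1,\dots,n\}$ with $\{n+1,\dots,2n\}$. For (4), embed $M$ as $M\otimes1$ into the II$_1$ factor $(M\mathbin{\overline\otimes}M)\rtimes\mathbb Z_2$. There the flip unitary makes the infima displayed above vanish.
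\end{proof}

Part (1) applies to $\mathrm{SL}_\infty(\mathbb Z)=\bigcup_n\mathrm{SL}_n(\mathbb Z)$. It also applies to the commutator subgroup of Thompson's group $F$, since a finitely generated subgroup is supported in a compact subinterval of $(0,1)$, which can be moved off itself. Part (3) shows that every separable II$_1$ factor embeds into a separable member of $\kab$. Being existentially closed is an enforceable property in the sense of \cite{Goldbring}, so by (4) the generic separable II$_1$ factor lies in $\kab$.

\section{Approximate homomorphisms and repeated games}

In this section we prove Theorem \ref{ulam}. We may assume that $\delta$ is small, since otherwise $f=0$ will do. Note that a $\delta$-homomorphism satisfies $\nor{\varphi(x+y)-\varphi(x)-\varphi(y)}_2=O(\delta)$ whenever $x$, $y$ and $x+y$ are contractions; to see this, evaluate it at $(x+y)/2$ in two ways.

We begin with a substitute for continuity, which will let us pass to ultrapowers.

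\begin{lem}\label{cont}
Let $\varphi$ be a $\delta$-homomorphism defined on a II$_1$ factor $M$. If $x,y\in(M)_1$ and $\nor{x-y}_2\le\delta$, then $\nor{\varphi(x)-\varphi(y)}_2=O(\delta^{1/2})$.
\end{lem}

\begin{proof}
For a partial isometry $v$, both $\tau\varphi(v^*v)$ and $\tau\varphi(vv^*)$ are within $O(\delta)$ of $\nor{\varphi(v)}_2^2$. Let $p_k$ be a projection of trace $2^{-k}$. Splitting it into two equivalent halves gives $\tau\varphi(p_{k+1})=\frac12\tau\varphi(p_k)+O(\delta)$. By induction, $\nor{\varphi(p_k)}_2^2\le2^{-k}+O(\delta)$, uniformly in $k$.

Put $z=(x-y)/2$. The spectral projection of $|z|$ for $(\delta^{1/2},1]$ has trace at most $\delta$. It therefore lies under a projection $p$ whose trace is a power of $2$ in $[\delta,2\delta]$, and then $\nor{z(1-p)}\le\delta^{1/2}$. Up to $O(\delta)$ in $2$-norm,
\[
\tfrac12(\varphi(x)-\varphi(y))\approx\varphi(z)\approx\varphi(z)\varphi(p)+\delta^{1/2}\varphi\big(\delta^{-1/2}z(1-p)\big),
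\]
and both terms on the right have $2$-norm $O(\delta^{1/2})$.
\end{proof}

Next we linearize on abelian subalgebras, with an error independent of the dimension. The average in the proof is the one used in \cite{GH,DOT}.

\begin{lem}\label{abelian}
Let $\varphi$ be an $\eta$-homomorphism from a finite-dimensional abelian algebra $A$ to a tracial von Neumann algebra $N$. There is a positive linear map $\psi:A\to N$ with $\psi(1)\le1$ such that $\nor{\psi(x)-\varphi(x)}_2=O(\eta)$ for every symmetry and every projection $x\in A$.
\end{lem}

\begin{proof}
Write $A=\mathbb C^d$, so that the symmetries form the group $\{\pm1\}^d$. Expand $\varphi(s)=\sum_{I\subset\{1,\dots,d\}}\chi_I(s)\varphi_I$, where $\chi_I(s)=\prod_{i\in I}s_i$. For uniformly distributed $s$ we have $\sum_I\varphi_I\varphi_I^*=\E\,\varphi(s)\varphi(s)^*\le1$.

Choose $s,s'$ independently and uniformly, and obtain $t,t'$ by exchanging their coordinates on a uniformly random subset. Since $s+s'=t+t'$,
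\[
\nor{\varphi(s)+\varphi(s')-\varphi(t)-\varphi(t')}_2\le4\eta.
\]
Let $g_I=\chi_I(s)+\chi_I(s')-\chi_I(t)-\chi_I(t')$. These random variables are pairwise orthogonal, because changing the $i$th sign of both $s$ and $s'$ negates exactly the $g_I$ with $i\in I$. For $I\ne\emptyset$, each of the four correlations between $\chi_I(s),\chi_I(s')$ and $\chi_I(t),\chi_I(t')$ equals $2^{-|I|}$. So $\E g_I^2=4-8\cdot2^{-|I|}$, which is at least $2$ when $|I|\ge2$. Hence $\sum_{|I|\ge2}\nor{\varphi_I}_2^2\le8\eta^2$. Also $\nor{\varphi_\emptyset}_2\le\eta$, because $\nor{\varphi(-s)+\varphi(s)}_2\le\eta$. Thus $B=\sum_{|I|\ne1}\varphi_I\varphi_I^*$ satisfies $0\le B\le1$ and $\tau(B)\le9\eta^2$.

Define $\psi(x)=\sum_ix_i\,\varphi_{\{i\}}\varphi_{\{i\}}^*$. For a symmetry $x$,
\[
\E\,\varphi(xs)\varphi(s)^*=\sum_I\chi_I(x)\varphi_I\varphi_I^*=\psi(x)+Z,\qquad -B\le Z\le B.
\]
The left side is within $O(\eta)$ of $\varphi(x)$. Since $\tau((B-Z)(B+Z))\ge0$, we have $\nor{Z}_2^2\le\tau(B^2)\le9\eta^2$. This proves the claim for symmetries, and a projection is the average of $1$ and a symmetry.
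\end{proof}

\begin{lem}\label{orth}
Let $A,B$ be positive elements of a von Neumann algebra with a finite trace $\Tr$, and let $P$ be the spectral projection of $A-B$ for $(0,\infty)$. Then $\nor{P(A+B)-A}_{\Tr}^2\le\Tr(AB)$.
\end{lem}

\begin{proof}
Put $h=A-B$ and $Z=A+B-|h|$. Since $\pm h\le|h|$, we have $\Tr((A+B)|h|)\ge\Tr(Ah)-\Tr(Bh)=\nor{h}_{\Tr}^2$. Therefore
\[
\nor{Z}_{\Tr}^2\le\nor{A+B}_{\Tr}^2-\nor{h}_{\Tr}^2=4\Tr(AB).
\]
Now $P|h|=(h+|h|)/2=A-Z/2$, so $P(A+B)-A=(P-\frac12)Z$.
\end{proof}

The next proposition is the heart of the paper. Its point is that the errors in (2) can be made arbitrarily small while $\delta$ stays fixed.

\begin{prop}\label{repeat}
Let $M\in\kab$ and let $\varphi$ be a $\delta$-homomorphism from $M$ to a tracial von Neumann algebra $N$. Let $Y$ be a finite set of projections of $M$ containing $1$, and let $\gamma>0$. Then there are a von Neumann algebra $\NN\supset N$ with a finite trace $\Tr$, a positive element $D\in\NN$, and projections $P_y\in\NN$ for $y\in Y$, such that:
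\begin{enumerate}
\item $\nor{Dz}_{\Tr}\le\nor{z}_2$ for all $z\in N$, and $\nor{D}_{\Tr}^2\ge1-O(\delta^{1/2})-\gamma$;
\item the elements
\[
P_1D-D,\qquad P_yD-DP_y,\qquad (P_y+P_{y'}-P_{y+y'})D
\]
have $\nor{\cdot}_{\Tr}$-norm at most $\gamma$, the last one whenever $y,y',y+y'\in Y$;
\item $\nor{P_yD-D\varphi(y)}_{\Tr}\le O(\delta^{1/4})+\gamma$ for all $y\in Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\uu$ and $w_1,w_2,\dots$ from Proposition \ref{basic}(3), and put $\pi_j(x)=w_jxw_j^*$. Represent each contraction of $M^\uu$ by a family of contractions, constant for elements of $M$, and apply $\varphi$ in each coordinate. By Lemma \ref{cont}, this extends $\varphi$ to an $\eta$-homomorphism from $M^\uu$ to $N^\uu$, where $\eta=O(\delta^{1/2})$. We denote the extension by $\varphi$ as well.

Let $Q$ be the set of unital subalgebras of $M$ generated by two commuting, possibly equal, elements of $Y$. Let $(y,a)$ be uniformly distributed on the set of pairs with $a\in Q$ and $y\in Y\cap a$, and let $m$ be the number of such pairs. Fix $r\ge1$ and take independent copies $(y_1,a_1),\dots,(y_r,a_r)$ of $(y,a)$.

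For each value of $\vec a=(a_1,\dots,a_r)$, the algebra generated by $\pi_1(a_1),\dots,\pi_r(a_r)$ is abelian and finite-dimensional. Let $\psi_{\vec a}$ be the map from this algebra to $N^\uu$ given by Lemma \ref{abelian}. Write $y^1=y$ and $y^0=1-y$. For $0\le j\le r$ and $b\in\{0,1\}^j$, put $q_b=\prod_{i\le j}\pi_i(y_i^{b_i})$. For fixed $j$, the $q_b$ are projections with sum $1$. Define
\[
c_j=\E\sum_{b\in\{0,1\}^j}\Big\|\,\E\big[\psi_{\vec a}(q_b)\,\big|\,y_1,\dots,y_j,a_{j+1},\dots,a_r\big]\Big\|_2^2 .
\]

\medskip
\noindent\textbf{Claim 1:} $c_0\le1$ and $c_r\ge1-O(\eta)$.
\medskip

The first inequality holds because $0\le\psi_{\vec a}(1)\le1$. For the second, fix $\vec y=(y_1,\dots,y_r)$, and let $s=\sum_{b\in\{0,1\}^r}\sigma_bq_b$, where the $\sigma_b$ are independent uniform signs. Then
\[
\sum_b\big\|\E[\psi_{\vec a}(q_b)\mid\vec y\,]\big\|_2^2=\E_\sigma\big\|\E[\psi_{\vec a}(s)\mid\vec y\,]\big\|_2^2 .
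\]
The symmetry $s$ depends only on $\vec y$ and $\sigma$. So each $\psi_{\vec a}(s)$ is within $O(\eta)$ of the same element $\varphi(s)$, whose $2$-norm is $1-O(\eta)$. This proves Claim 1.

\medskip
Now fix $1\le j\le r$ and write $\zeta=(y_1,\dots,y_{j-1},a_{j+1},\dots,a_r)$. Let $\NN$ be the algebra of $N^\uu$-valued functions of the pair $(\zeta,b)$, where $b\in\{0,1\}^{j-1}$, with trace $\Tr=\E_\zeta\sum_b\tau$. It contains $N$ as constant functions. For $a\in Q$, define a positive linear map $G_a:a\to\NN$ by
\[
G_a(x)(\zeta,b)=\E\big[\psi_{\vec a}(q_b\,\pi_j(x))\,\big|\,\zeta,\ a_j=a\big].
\]
For $\beta\in\{0,1\}$, let $H_y^\beta=\E[G_a(y^\beta)\mid y]$ be the average over the algebras $a\in Q$ containing $y$.

\medskip
\noindent\textbf{Claim 2:} We have
\begin{equation}\label{drop}
c_{j-1}-c_j=\E_{(y,a)}\Big(2\Tr\big(G_a(y)G_a(1-y)\big)+\sum_{\beta=0,1}\nor{G_a(y^\beta)-H_y^\beta}_{\Tr}^2\Big).
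\end{equation}

Indeed, the pair $(y_j,a_j)$ is independent of the other pairs, so
\[
c_{j-1}=\E\nor{G_a(1)}_{\Tr}^2,\qquad c_j=\E\sum_\beta\nor{H_y^\beta}_{\Tr}^2 .
\]
Expand the square of $G_a(1)=G_a(y)+G_a(1-y)$. Then split each $\E\nor{G_a(y^\beta)}_{\Tr}^2$ into the squared conditional mean and the conditional variance given $y$. This proves Claim 2.

\medskip
Every term on the right of \eqref{drop} is nonnegative. Hence $1\ge c_0\ge\dots\ge c_r\ge0$, and we may fix $j$ with $c_{j-1}-c_j\le1/r$. For this $j$ and for \emph{every} pair $(y,a)$, each term in \eqref{drop} is at most $m/r$. Below, $o(1)$ refers to the limit $r\to\infty$ with $Y$ fixed.

Put $D=G_{\mathbb C1}(1)$. The variance terms show that $\nor{G_a(y)-G_{a'}(y)}_{\Tr}=o(1)$ whenever $y\in Y\cap a\cap a'$. In particular $\nor{G_a(1)-D}_{\Tr}=o(1)$ for all $a\in Q$. Since $\E\nor{G_a(1)}_{\Tr}^2=c_{j-1}\le1$, Claim 1 gives
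\[
\nor{D}_{\Tr}^2=c_{j-1}+o(1)\ge1-O(\eta)-o(1).
\]
For $y\in Y$, let $a$ be the unital algebra generated by $y$, and let $P_y$ be the spectral projection of $G_a(y)-G_a(1-y)$ for $(0,\infty)$. By Lemma \ref{orth} and the preceding estimates,
\begin{equation}\label{PD}
\nor{P_yD-G_{a'}(y)}_{\Tr}=o(1)\qquad\text{for every $a'\in Q$ containing $y$.}
\end{equation}
This implies (2) for large $r$. Indeed, $G_{a'}(y)$ is self-adjoint, and if $y,y',y+y'\in Y$, then all three lie in one algebra $a'\in Q$, on which $G_{a'}$ is linear.

It remains to compare with $\varphi$. By polar decomposition, there is a unitary $v\in N^\uu$ with $\nor{v-\varphi(w_j)}_2=O(\eta)$. Then $\nor{v^*\varphi(\pi_j(x))v-\varphi(x)}_2=O(\eta)$ for all $x\in(M)_1$. Conjugate all $G_a$, $D$ and $P_y$ by $v^*$. This preserves the estimates obtained so far.

Let $x\in a$ be a projection. Since $\sum_bq_b=1$, for each $\zeta$ the element $S_x(\zeta)=\sum_bG_a(x)(\zeta,b)$ is an average of the elements $v^*\psi_{\vec a}(\pi_j(x))v$. So it is a positive contraction within $O(\eta)$ of $\varphi(x)$ in $2$-norm. As $G_a(x)^2\le G_a(x)$, we get
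\begin{equation}\label{sub}
\nor{G_a(x)z}_{\Tr}^2\le\E_\zeta\,\tau\big(z^*S_x(\zeta)z\big)\qquad(z\in N).
\end{equation}
Taking $x=1$ completes the proof of (1). The products $\varphi(y)(1-\varphi(y))$ and $\varphi(1-y)\varphi(y)$ have $2$-norm $O(\delta)$. Therefore \eqref{sub} also gives
\[
\nor{G_a(y)(1-\varphi(y))}_{\Tr}^2=O(\eta),\qquad \nor{G_a(1-y)\varphi(y)}_{\Tr}^2=O(\eta).
\]
Hence $\nor{G_a(1)\varphi(y)-G_a(y)}_{\Tr}=O(\eta^{1/2})$. Together with \eqref{PD}, this gives (3) for large $r$.
\end{proof}

To turn the projections $P_y$ into a homomorphism, we use two classical results.

\begin{fact}[Bunce--Wright {\cite{BW}}]\label{gleason}
Let $M$ be a von Neumann algebra with no direct summand of type $\mathrm I_2$, and let $X$ be a Banach space. Every bounded map from the projections of $M$ to $X$ which is additive on orthogonal pairs extends to a bounded linear map $M\to X$.
\end{fact}

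\begin{fact}[St{\o}rmer {\cite[Theorem 3.3]{Stormer}}]\label{jordan}
Let $J$ be a unital Jordan $*$-homomorphism from a C$^*$-algebra $A$ to $B(K)$. There is a central projection $p\in J(A)''$ such that $pJ$ is a $*$-homomorphism and $(1-p)J$ is a $*$-antihomomorphism.
\end{fact}

Note that a bounded linear map on a von Neumann algebra which sends projections to projections is a Jordan $*$-homomorphism. Indeed, it preserves orthogonality of projections, hence squares of self-adjoint elements with finite spectrum, and these are norm dense among the self-adjoint elements.

We also need a standard averaging argument, going back to Christensen \cite{Christensen}.

\begin{lem}\label{average}
Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$, let $\mathcal G\subset U(\mathcal M)$ be a subgroup, and let $p\in\mathcal M$ be a projection of finite trace. If $\nor{upu^*-p}_{\Tr}\le\e$ for all $u\in\mathcal G$, then there is a projection $f\in\mathcal G'\cap\mathcal M$ with $\nor{f-p}_{\Tr}\le2\e$.
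\end{lem}

\begin{proof}
Let $h$ be the element of least norm in the $\nor{\cdot}_{\Tr}$-closed convex hull of $\{upu^*:u\in\mathcal G\}$. Then $0\le h\le1$, $h$ commutes with $\mathcal G$, and $\nor{h-p}_{\Tr}\le\e$. The spectral projection $f$ of $h$ for $[\frac12,1]$ minimizes $\Tr(f(1-2h))$ among projections of finite trace. Hence $\nor{f-h}_{\Tr}\le\nor{p-h}_{\Tr}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ulam}]
Put $\e=\delta^{1/4}$. Apply Proposition \ref{repeat} to every pair $(Y,\gamma)$, and set $P_y=0$ for $y\notin Y$. Direct these pairs by increasing $Y$ and decreasing $\gamma$, and fix an ultrafilter containing all final segments. Bounded families of elements of the algebras $\NN$ act on the left and on the right on the ultraproduct of the Hilbert spaces $L^2(\NN,\Tr)$. Denote again by $D$ the vector given by the elements $D$, and let $K$ be the closure of the set of vectors $Dz$, where $z$ ranges over all bounded families.

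By Proposition \ref{repeat}(2), we have $P_yDz=DP_yz$. So left multiplication by the family $P_y$ restricts to a projection $J(y)\in B(K)$, which commutes with the right action of $N$. By the same item, $J(1)=1$ and $J(y+y')=J(y)+J(y')$ for all orthogonal projections $y,y'\in M$. By Fact \ref{gleason}, $J$ extends to a unital Jordan $*$-homomorphism from $M$ into the commutant of the right action of $N$. Moreover, $\nor{Dz}\le\nor{z}_2$ for $z\in N$, $\nor{D}^2\ge1-O(\e^2)$, and
\begin{equation}\label{central}
\nor{J(x)D-D\varphi(x)}=O(\e)
\end{equation}
for all projections $x\in M$.

The estimate \eqref{central} extends to all $x\in(M)_1$. Indeed, a positive contraction has a binary expansion $x=\sum_{k\ge1}2^{-k}y_k$ with projections $y_k$. Repeated use of the midpoint inequality gives $\nor{\varphi(x)-\sum_k2^{-k}\varphi(y_k)}_2\le2\delta$, so \eqref{central} holds for $x$. A general contraction has the form $\sum_{k=0}^3i^kx_k$ with positive contractions $x_k$.

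Let $p$ be the projection from Fact \ref{jordan}, and choose anticommuting symmetries $u,v\in M$. Three applications of \eqref{central} show that, up to $O(\e)$,
\[
J(u)J(v)D\approx J(u)D\varphi(v)\approx D\varphi(u)\varphi(v)\approx D\varphi(uv)\approx J(uv)D.
\]
But $J(u)J(v)-J(uv)=-2(1-p)J(uv)$, and $(1-p)J(uv)$ is a unitary on $(1-p)K$. Hence $\nor{(1-p)D}=O(\e)$. Put $\xi=pD$ and $\rho=pJ$. Then $\rho$ is a $*$-homomorphism, and for $z\in N$ and $x\in(M)_1$ we have
\[
\nor{\xi z}\le\nor{z}_2,\qquad \nor{\xi}^2\ge1-O(\e^2),\qquad \nor{\rho(x)\xi-\xi\varphi(x)}=O(\e).
\]

Let $K_0$ be the closed span of $\rho(M)\xi N$. The first inequality shows that $K_0$ is a normal right $N$-module, and that $z\mapsto\xi z$ extends to a contractive module map $V:L^2(N)\to K_0$. Let $V=W|V|$ be its polar decomposition, so that $|V|\in N$. Embed $K_0$ as a submodule of some $L^2(N)\otimes H$, using $W^*$ to send the range of $W$ into the first copy of $L^2(N)$, and sending its orthogonal complement into the other copies. Then $\rho$ takes values in $\widetilde N$, the map $V$ becomes $|V|\in e\widetilde Ne$, and $e_0=W^*W$ is a projection under both $e$ and $\rho(1)$. We have
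\[
\nor{e-e_0}_{\Tr}^2\le\nor{1-|V|}_2^2\le\tau(1-|V|^2)=1-\nor{\xi}^2=O(\e^2),
\]
and $\nor{\rho(x)V-V\varphi(x)}_{\Tr}=\nor{\rho(x)\xi-\xi\varphi(x)}$. It follows that
\[
\nor{\rho(x)e_0-\varphi(x)}_{\Tr}=O(\e)\qquad(x\in(M)_1).
\]
In particular, $\nor{\rho(u)e_0\rho(u)^*-e_0}_{\Tr}=O(\e)$ for all $u\in U(M)$. Lemma \ref{average}, applied in $\rho(1)\widetilde N\rho(1)$, gives a projection $f$ commuting with $\rho(M)$ such that $\nor{f-e_0}_{\Tr}=O(\e)$. The homomorphism $\theta(x)=\rho(x)f$ satisfies the required estimates. It is normal because $\Tr\circ\,\theta$ is a multiple of the unique trace of $M$.
\end{proof}

\section{Metric rigidity of $\rm II_1$ factors}

We now pass from distances to algebra. The first lemma is a real-linear variant of the argument of Kirchberg \cite{Kirchberg} used in \cite{GS}. It can also be deduced from Dang's description of real isometries \cite{Dang}.

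\begin{lem}\label{exact}
Let $M$ and $N$ be II$_1$ factors, and let $g:U(M)\to U(N)$ be a surjective isometry with $g(1)=1$. Then $g$ extends to a real-linear bijection $T:M\to N$, and either $T$ or $x\mapsto T(x)^*$ is a $*$-isomorphism of $M$ onto $N$ or onto $N^{op}$.
\end{lem}

\begin{proof}
Since $\operatorname{Re}\ip uv=1-\frac12\nor{u-v}_2^2$, the map $g$ extends to a real-linear bijection $T$ preserving the $2$-norm. In a finite von Neumann algebra, every contraction is an average of two unitaries, so $T$ also preserves the operator norm. Differentiating $T(e^{ith})$ at $t=0$, and doing the same for $T^{-1}$, we see that $T$ maps the skew-adjoint elements onto the skew-adjoint elements. It therefore does the same for their real orthogonal complement, the self-adjoint elements. Thus $T$ is a bijection on symmetries, and hence on projections.

Let $p\in M$ be a projection. Write $T(i(1-p))=ih$ and $T(ip)=ih'$, with $h$ and $h'$ self-adjoint. Both $T(p)\pm ih$ are unitary, which forces $h^2=1-T(p)$. In the same way $h'^2=T(p)$. So $z=-iT(i)=h+h'$ commutes with $T(p)$, and $T(ip)=izT(p)$. As $p$ is arbitrary, $z$ is a central symmetry, that is, $z=\pm1$. Accordingly, either $T$ or $x\mapsto T(x)^*$ is complex-linear. This map preserves projections, so it is a Jordan $*$-isomorphism. Since $N$ is a factor, Fact \ref{jordan} finishes the proof.
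\end{proof}

\begin{prop}\label{compact}
For every $\delta>0$ there is $\e>0$ with the following property. If $M$ and $N$ are II$_1$ factors and there is an $\e$-isometry $U(M)\to U(N)$, then there is a $\delta$-homomorphism from $M$ to $N$ or to $N^{op}$ whose range is $\delta$-dense in the unit ball for the $2$-norm.
\end{prop}

\begin{proof}
Suppose that this fails for some $\delta$, and choose counterexamples $g_n:U(M_n)\to U(N_n)$ with $\e=1/n$. After a left translation, $g_n(1)=1$. For a nonprincipal ultrafilter $\uu$, the $g_n$ induce a surjective isometry between the unitary groups of the II$_1$ factors $\prod_\uu M_n$ and $\prod_\uu N_n$. Let $T$ be its extension from Lemma \ref{exact}.

For $x\in(M_n)_1$, choose unitaries with $x=(u+u')/2$, and put $\varphi_n(x)=(g_n(u)+g_n(u'))/2$. Then $T((x_n)_\uu)=(\varphi_n(x_n))_\uu$ for every sequence of contractions. If necessary, replace $T$ and all $\varphi_n$ by their pointwise adjoints, and replace all $N_n$ by $N_n^{op}$. We may then assume that $T$ is a $*$-isomorphism. If $\varphi_n$ failed to be a $\delta$-homomorphism with $\delta$-dense range for $\uu$-almost all $n$, witnesses to these failures would contradict this fact.
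\end{proof}

\begin{lem}\label{onto}
Let $B\subset P$ be an inclusion of II$_1$ factors such that every unitary of $P$ is within $1/10$ of $B$ in $2$-norm. Then $qPq=Bq$ for some nonzero projection $q\in B'\cap P$.
\end{lem}

\begin{proof}
Let $\langle P,e_B\rangle$ be the basic construction, with $\Tr(e_B)=1$. For $u\in U(P)$,
\[
\nor{ue_Bu^*-e_B}_{\Tr}^2=2\nor{u-E_B(u)}_2^2\le1/50.
\]
By Lemma \ref{average}, there is a projection $f\in P'\cap\langle P,e_B\rangle$ with $\nor{f-e_B}_{\Tr}<0.3$. In particular $0<\Tr(f)<2$. The projection $f$ is right multiplication by a projection $q\in B'\cap P$, and
\[
\Tr(f)=\dim\big(L^2(P)q\big)_B=[qPq:Bq]/\tau(q).
\]
So $[qPq:Bq]<2$, and this index equals $1$ by \cite{Jones}.
\end{proof}

\begin{thm}\label{stable}
There is an absolute constant $\e_1>0$ such that, if $M\in\kab$, $N$ is a II$_1$ factor, and there is an $\e_1$-isometry $U(M)\to U(N)$, then $M$ is isomorphic to an amplification of $N$ or of $N^{op}$.
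\end{thm}

\begin{proof}
Let $\delta$ be a small absolute constant, and let $\e_1$ be given by Proposition \ref{compact}. After possibly replacing $N$ by $N^{op}$, we have a $\delta$-homomorphism $\varphi$ from $M$ to $N$ with $\delta$-dense range. Let $\theta:M\to P=f\widetilde Nf$ be given by Theorem \ref{ulam}. Then $P$ is a II$_1$ factor and $\Tr(f)=1+O(\delta^{1/4})$.

If $x\in(P)_1$, then $\nor{x-exe}_{\Tr}\le2\nor{f-e}_{\Tr}$, and $exe\in(N)_1$ is within $\delta$ of some $\varphi(x')$. Hence $\nor{x-\theta(x')}_{\Tr}=O(\delta^{1/4})$. For small $\delta$, Lemma \ref{onto} applies to $\theta(M)\subset P$ and gives $M\cong\theta(M)q=q\widetilde Nq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\e_0\le\e_1$ with $4\sqrt{\e_0}\le\e_1$. Part (1) follows from Theorem \ref{stable} and Proposition \ref{basic}(2). Note that it holds even with $\e_1$ in place of $\e_0$.

For (2), fix a winning strategy in each $\G(n,\e_0)$ and a nonprincipal ultrafilter $\uu$ on $\mathbb N$. Player II can then play infinitely many rounds on $M^\uu$ and $N^\uu$, as follows. She represents each move of Player I by a sequence of unitaries. In the $n$th coordinate she follows the $n$th strategy for the first $n$ rounds, and plays arbitrarily afterwards. The resulting unitaries satisfy
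\begin{equation}\label{gram}
|\ip{u_i}{u_j}-\ip{v_i}{v_j}|\le\e_0\qquad(i,j\ge1).
\end{equation}

After round $k$, let Player I choose separable elementary subfactors $M_k\prec M^\uu$ and $N_k\prec N^\uu$ which contain the previous ones and all unitaries played so far. By the usual bookkeeping, he can arrange to play, eventually, every term of a dense sequence in each $U(M_k)$ and each $U(N_k)$. The closures $M'$ and $N'$ of the two chains are separable, with $M'\equiv M$ and $N'\equiv N$. Moreover, $(u_i)$ is dense in $U(M')$ and $(v_i)$ is dense in $U(N')$.

By \eqref{gram}, the distances $\nor{u_i-u_j}_2$ and $\nor{v_i-v_j}_2$ differ by at most $\sqrt{2\e_0}$. Send each $u\in U(M')$ to some $v_i$ with $\nor{u-u_i}_2<\sqrt{\e_0}$. This is a $4\sqrt{\e_0}$-isometry $U(M')\to U(N')$. Since $M'\in\kab$ by Proposition \ref{basic}(1), the first part gives $M'\cong N'$ or $M'\cong(N')^{op}$.
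\end{proof}

Unitary groups have diameter $2$, so a $(1+\e)$-bi-Lipschitz bijection between them is a $2\e$-isometry. We therefore have:

\begin{cor}
If a II$_1$ factor $N$ is approximately Lipschitz isometric to a separable $M\in\kab$, then $N\cong M$ or $N\cong M^{op}$. In particular, among separable II$_1$ factors, hyperfiniteness is invariant under approximate Lipschitz isometry.
\end{cor}

The statement about hyperfiniteness can also be obtained by combining Proposition \ref{compact} with the theorem of Alekseev and Thom \cite{AT}.

Let $\G(\omega,\e)$ denote the game with infinitely many rounds and the same winning condition.

\begin{cor}
Let $M\in\kab$ and $N$ be separable II$_1$ factors. Player II has a winning strategy in $\G(\omega,\e_0)$ if and only if $M\cong N$ or $M\cong N^{op}$.
\end{cor}

\begin{proof}
If Player II has a winning strategy, let Player I list dense sequences on both sides, and argue as in the last paragraph of the proof of Theorem \ref{main}. Conversely, isomorphisms and anti-isomorphisms preserve inner products.
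\end{proof}

Thus, on $\kab$ and up to opposites, one fixed tolerance detects elementary equivalence in the finite games and isomorphism in the infinite game. The two are far apart. By \cite[Theorem 4.3]{FHS}, there are continuum many nonisomorphic separable factors elementarily equivalent to $\R$. They all lie in $\kab$, so continuum many of them have unitary groups which are pairwise not $\e_0$-isometric.

\section{Further remarks and open problems}

Outside $\kab$, additive errors cannot distinguish a factor from its nearby amplifications.

\begin{prop}\label{sharp}
There are separable II$_1$ factors $M$ and $N$, neither isomorphic nor anti-isomorphic, such that there is an $\e$-isometry $U(M)\to U(N)$ for every $\e>0$.
\end{prop}

\begin{proof}
By \cite{Popa}, there is a separable II$_1$ factor $M$ with fundamental group $\mathbb Q_{>0}$. Only countably many $t$ satisfy $M^t\cong M$ or $M^t\cong M^{op}$. Let $N=M^t$ for some other $t$. Then $M\cong pNp$ for projections $p\in N$ with $\alpha=1-\tau(p)$ arbitrarily small. The map $u\mapsto u+1-p$ from $U(pNp)$ to $U(N)$ multiplies distances by $\sqrt{1-\alpha}$. Its range is $O(\sqrt\alpha)$-dense, as one sees from the polar decomposition of $pvp$ for $v\in U(N)$.
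\end{proof}

These maps are not surjective, so the proposition does not contradict the speculation of \cite{GS}. It does show that Theorem \ref{stable} is the natural statement to ask for in general.

\begin{question}
Do Theorems \ref{ulam} and \ref{stable} hold for every II$_1$ factor $M$? Do they hold for $L(\mathbb F_2)$, or for every McDuff factor?
\end{question}

\begin{rem}
The hypothesis $M\in\kab$ entered the proof of Theorem \ref{ulam} only through Proposition \ref{basic}(3). The same proof therefore gives a relative statement. Let $M$ be any II$_1$ factor, and let $B\subset M$ be a II$_1$ subfactor which has infinitely many pairwise commuting unitary conjugates in an ultrapower of $M$. Then the restriction to $B$ of any $\delta$-homomorphism on $M$ satisfies the conclusion of Theorem \ref{ulam}.
\end{rem}

The constant $C$ in Theorem \ref{ulam} could be computed from the proof. The constant $\e_0$ comes from the compactness argument in Proposition \ref{compact}.

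\begin{question}
How large can $\e_0$ be taken? Can the exponent $1/4$ in Theorem \ref{ulam} be replaced by $1$?
\end{question}

\end{document}
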